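\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{example*}{Example}
\newtheorem*{gruenbaum}{Gr\"unbaum's Theorem}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cross}[1]{C_{#1}^\Delta}

\begin{document}

\title{Polytopes with the Skeleton of a Crosspolytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two polytopes are $k$-equivalent if their $k$-skeleta are isomorphic. For all $n\ge d\ge4$ we construct a simplicial $d$-polytope that is $(\lfloor d/2\rfloor-1)$-equivalent to the $n$-dimensional crosspolytope. This answers a question of Joswig and Ziegler.

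We also find the largest dimension of a polytope that is $k$-equivalent to the crosspolytope, which answers a question of Bayer, and show that the extremal polytope is unique if $k+1$ divides $n$. More generally, we determine all dimensions in which the $k$-skeleton of a sum of simplices can be realized.
\end{abstract}

\section{Introduction}

Bayer's survey on skeleta of polytopes records a question that Joswig and Ziegler~\cite{JZ} raised in 2000. In our notation it reads:
\begin{quote}
\cite[Section 3]{Bayer} Let $4\le d\le n$. Is there a $d$-polytope with the $(\lfloor d/2\rfloor-1)$-skeleton of the $n$-dimensional crosspolytope $\cross n$?
\end{quote}
For the simplex in place of the crosspolytope, the cyclic polytopes are such polytopes. For the cube they were constructed in~\cite{JZ}. The case $d=4$ asks whether $K_{2n}$ minus a perfect matching is always the graph of a $4$-polytope.

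The low-dimensional realizations that we know from the literature are centrally symmetric. Gr\"unbaum~\cite[Section 6.4]{Gruenbaum} gave an example with $d=4$ and $n=5$. Barvinok, Lee and Novik~\cite{BLN} realized the graph of $\cross n$ in dimension about $2\log_3 n$, and Novik~\cite{Novik} in dimension about $\log_2 n$. With central symmetry one cannot do substantially better, since Linial and Novik~\cite{LN} proved that it forces $2n\le2^d$. Simplicial \emph{spheres} with the required skeleton were found by Jockusch~\cite{Jockusch} for $d=4$ and by Novik and Zheng~\cite{NZ} for all $d$, but Pfeifle~\cite{Pfeifle} showed that these families are in general not polytopal.

In Section~\ref{sec:low} we give up the symmetry and show that the answer is yes for all $d$ and $n$. The polytope is easy to describe. Take a polygonal path with $n$ edges inscribed in the moment curve in $\R^d$, prolong every edge slightly at both ends, and form the convex hull.

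One can also ask how \emph{large} the dimension of a polytope with the $k$-skeleton of $\cross n$ can be. For $k=1$ the answer is $\lfloor 3n/2\rfloor-1$, by a result of Espenschied~\cite{Espenschied}. For general $k$, Bayer reached dimension $\lfloor (k+2)n/(k+1)\rfloor-1$ with joins of crosspolytopes, and asked whether any dimension above this value and up to $\lfloor 3n/2\rfloor-1$ occurs~\cite[Section 7]{Bayer}. We prove in Section~\ref{sec:few} that none does.

Such a polytope would have few vertices, and our proof is based on the treatment of these polytopes by Werner and Wotzlaw~\cite[Section 3]{WW}. Starting from a lemma of Kalai~\cite{Kalai}, they count the vertices that are lost in passing to a facet. In this way they show that Gallivan's~\cite{Gallivan} pyramids over joins of quadrilaterals have minimal linkedness among polytopes with few vertices. A join of quadrilaterals has the graph of a crosspolytope, and for $k=1$ our Theorem~\ref{thm:unique} follows from~\cite[Lemma 3.9]{WW}. To handle all $k$ we compare, at each step, the number of lost vertices with the number of lost missing faces.

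Both arguments apply to arbitrary sums of simplices, and together they give the complete list of possible dimensions (Theorem~\ref{thm:main}).

\subsection*{Definitions and preliminaries}

We use~\cite{Gruenbaum} and~\cite{Ziegler} as general references. The vertex set of a polytope $P$ is $V(P)$, and
\[
\gamma(P):=|V(P)|-\dim P-1 .
\]
We write $\Delta_n$ for the $n$-simplex, $P_1*P_2$ for the join, and $P_1\oplus P_2$ for the sum of two polytopes.

The \emph{$k$-skeleton} of $P$ is the poset of its faces of dimension at most $k$. Polytopes with isomorphic $k$-skeleta are \emph{$k$-equivalent}. For $1\le k<\dim Q$ we put
\[
D_k(Q):=\{\dim P : P\text{ is $k$-equivalent to }Q\}.
\]

From now on $Q$ denotes a sum of simplices,
\[
Q=\Delta_{n_1}\oplus\cdots\oplus\Delta_{n_r},\qquad n_1,\ldots,n_r\ge1,\qquad n:=\dim Q=n_1+\cdots+n_r .
\]
Its $n+r$ vertices fall into disjoint \emph{blocks} $M_1,\ldots,M_r$, the vertex sets of the summands. A set of vertices is \emph{admissible} if it contains no block. The polytope $Q$ is simplicial, and the admissible sets are the vertex sets of its proper faces. For $n_1=\cdots=n_r=1$ we get $Q=\cross n$.

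If $P$ is $k$-equivalent to $Q$, we identify $V(P)$ with $V(Q)$. The faces of $P$ of dimension at most $k$ are then the simplices on the admissible sets with at most $k+1$ elements.

We use the following standard fact twice. If the boundary complex of one simplicial $d$-polytope is a subcomplex of that of another, then the two complexes are equal. Indeed, in both complexes every ridge lies in exactly two facets, and the facet-ridge graph of the larger one is connected.

The dimension of a realization is bounded from below by a classical result.

\begin{gruenbaum}[{\cite{Gruenbaum}, see~\cite[Theorem 1]{Bayer}}]
Let $P$ be a $d$-polytope and $k\ge\lfloor d/2\rfloor$. Then every polytope that is $k$-equivalent to $P$ has dimension $d$.
\end{gruenbaum}

Hence $D_k(Q)=\{n\}$ if $n\le2k+1$. If $n\ge2k+2$, then all elements of $D_k(Q)$ are at least $2k+2$.

\section{Realizations in low dimensions}
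\label{sec:low}

In this section we realize the $(\lfloor d/2\rfloor-1)$-skeleton of $Q$ in dimension $d$. Throughout, $2\le d\le n$ and $m:=\lfloor d/2\rfloor$. The general plan, to deform a polytope and then project it, is the one that Joswig and Ziegler used for the cube.

\subsection{A construction from the moment curve}

Let $x_i:=(i,i^2,\ldots,i^d)\in\R^d$ for $i=0,\ldots,n$. We cover $\{0,\ldots,n\}$ by the intervals
\[
I_b:=\{n_1+\cdots+n_{b-1},\ \ldots,\ n_1+\cdots+n_b\},\qquad b=1,\ldots,r .
\]
Consecutive intervals share an endpoint, and every pair $\{i,i+1\}$ lies in exactly one interval. We label the elements of $M_b$ by the pairs $(b,i)$ with $i\in I_b$, and set $N_b(i):=\{i-1,i+1\}\cap I_b$.

\begin{defn}
For $0<\eps<1/2$ let $P_d(\eps)$ be the convex hull of the $n+r$ points
\[
v_{b,i}:=\frac{1}{1-\eps|N_b(i)|}\Bigl(x_i-\eps\sum_{j\in N_b(i)}x_j\Bigr),\qquad 1\le b\le r,\quad i\in I_b .
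\]
\end{defn}

For $Q=\cross n$ these points are the ends of the prolonged edges described in the introduction.

The affine functions on $\R^d$ correspond to the polynomials $p$ of degree at most $d$, in such a way that the value at $x_i$ is $p(i)$. The value at $v_{b,i}$ is then a positive multiple of
\[
\sigma_{b,i}(p):=p(i)-\eps\sum_{j\in N_b(i)}p(j).
\]

\begin{lemma}
\label{lem:nonfaces}
The polytope $P_d(\eps)$ has dimension $d$, and no proper face contains all points $v_{b,i}$ of one block.
\end{lemma}

\begin{proof}
Suppose that all $\sigma_{b,i}(p)$ are nonnegative and that those belonging to some block $M_a$ vanish. Both assertions follow once we show $p=0$.

Let $p$ attain its minimum over $\{0,\ldots,n\}$ at $i$, and let $i\in I_b$. If $p(i)<0$, then $\sigma_{b,i}(p)\le(1-2\eps)p(i)<0$. So $p$ is nonnegative on $\{0,\ldots,n\}$.

Now let $p$ attain its maximum over $I_a$ at $i$. Then $0=\sigma_{a,i}(p)\ge(1-2\eps)p(i)$, so $p(i)=0$. The inequalities $\sigma_{b,j}(p)\ge0$ force $p$ to vanish at the neighbors of each of its zeros $j$ in $\{0,\ldots,n\}$. Thus $p$ has $n+1>d$ zeros.
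\end{proof}

\subsection{The faces of the construction}

To show that a small admissible set is a face, we look for a polynomial whose value at $i$ is of order $\eps^{e_i}$. The next lemma supplies the exponents.

Regard $\{0,\ldots,n\}$ as a path. An \emph{arc} is an ordered pair $(i,j)$ of adjacent points. Given a set $A$ of arcs, an edge $\{i,j\}$ is \emph{used} if $(i,j)$ or $(j,i)$ lies in $A$. The \emph{components} of $A$ are the components of the graph on $\{0,\ldots,n\}$ formed by the used edges.

\begin{lemma}
\label{lem:exponents}
Let $A$ be a set of at most $m$ arcs, no two of them on the same edge. Then there are real numbers $e_0,\ldots,e_n\ge0$ with the following properties.
\begin{enumerate}[\rm (i)]
\item If $(i,j)\in A$, then $e_i=e_j+1$.
\item If the edge $\{i,j\}$ is not used, then $|e_i-e_j|<1$.
\item Every component of $A$ contains at most one point $i$ with $e_i=0$.
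\item The set $U:=\{i:e_i>0\}$ is covered by at most $m$ pairs of consecutive integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta:=m/(m+1)$. We give a step from $j$ to an adjacent point $i$ the weight
\[
\begin{cases}
1 & \text{if }(i,j)\in A,\\
-1 & \text{if }(j,i)\in A,\\
-\theta & \text{otherwise.}
\end{cases}
\]
Steps of the first kind are \emph{ascents}. Let $h_i\ge0$ be the largest weight of a walk that ends at $i$, where the walk without steps is allowed. Going back and forth along an edge has weight at most $0$, so the maximum exists and is attained by a monotone walk.

Appending a step to a walk shows that $h_i-h_j$ is at least the weight of the step from $j$ to $i$. We apply this in both directions. It gives $h_i=h_j+1$ for $(i,j)\in A$, and $|h_i-h_j|\le\theta$ for every unused edge $\{i,j\}$.

Set $e_i:=h_i+1/(2m+2)$ on every component that contains two or more zeros of $h$, and $e_i:=h_i$ elsewhere. Since $\theta+1/(2m+2)<1$, Properties (i)--(iii) hold.

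Call $i$ \emph{crowded} if, for some $j\ne i$, at least half of the steps of the monotone walk from $j$ to $i$ are ascents. We claim that every $i\in U$ is crowded. A monotone walk has $a\le m$ ascents. If it has at least $a+1$ other steps, then its weight is at most $a-\theta(a+1)\le0$. This proves the claim when $h_i>0$. If $h_i=0$, then $h$ has another zero $j$ in the component of $i$. The steps from $j$ to $i$ have weights $\pm1$ with sum $h_i-h_j=0$, so half of them are ascents.

It remains to cover the crowded points, which we do by the usual parking argument. Let $a_1<\cdots<a_s$ be the points $a$ with $(a,a-1)\in A$. Define
\[
z_1:=a_1,\qquad z_t:=\max\{a_t,\ z_{t-1}+2\}\quad\text{for }2\le t\le s .
\]
The pairs $\{z_t,z_t+1\}$ are disjoint. Suppose that $i$ lies in none of them. Then $a_t\le i$ implies $z_t\le i-2$: by induction on $t$ we have $z_t\le i$, and the values $i$ and $i-1$ are excluded. So for $j<i$, the pairs with $j<a_t\le i$ all lie in $\{j+1,\ldots,i-1\}$. Their number, which is the number of ascents from $j$ to $i$, is therefore less than $(i-j)/2$.

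Thus these $s$ pairs cover all points that are crowded by a walk from the left. By symmetry, $|A|-s$ further pairs cover the points that are crowded by a walk from the right. This proves (iv).
\end{proof}

\begin{example*}
Let $m=2$, $n=6$ and $A=\{(3,4),(4,5)\}$. The proof yields
\[
(e_0,\ldots,e_6)=(0,\tfrac23,\tfrac43,2,1,0,0),
\]
and $U$ is covered by $\{1,2\}$ and $\{3,4\}$.
\end{example*}

\begin{lemma}
\label{lem:faces}
Let $S$ be admissible with $1\le|S|\le m$. For all sufficiently small $\eps>0$ there is a polynomial $p$ of degree at most $2m$ such that
\[
\sigma_{b,i}(p)=0\quad\text{for }(b,i)\in S,\qquad
\sigma_{b,i}(p)>0\quad\text{for }(b,i)\notin S .
\]
\end{lemma}

\begin{proof}
Since $S$ is admissible, for every $b$ we can choose $o_b\in I_b$ with $(b,o_b)\notin S$. To each $(b,i)\in S$ assign the arc $(i,j)$, where $j$ is the neighbor of $i$ in the direction of $o_b$. Different elements of $S$ receive arcs on different edges, because every edge lies in only one interval $I_b$, and all arcs in $I_b$ point towards $o_b$.

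Let $A$ be the set of these arcs, and take $e_0,\ldots,e_n$ and $U$ from Lemma~\ref{lem:exponents}. By (i) and (ii), for every label $(b,i)$ and every $j\in N_b(i)$ we have
\begin{equation}
\label{eq:exponent}
1+e_j-e_i\ \ge\ 0,
\end{equation}
with equality if and only if $(b,i)\in S$ and $(i,j)$ is the arc assigned to it.

There is a polynomial $q$ of degree at most $2m$ that vanishes on $U$ and is positive at all other integers. To obtain it, multiply one factor for each covering pair in (iv) that meets $U$. The factor is $(t-u)(t-u-1)$ if the pair is $\{u,u+1\}\subseteq U$, and $(t-u)^2$ if the pair meets $U$ only in $u$.

For $u\in U$ let $L_u$ be the Lagrange polynomial that is $1$ at $u$ and $0$ on $U\setminus\{u\}$. Its degree is $|U|-1<2m$. Neither $q$ nor $L_u$ depends on $\eps$.

Consider the following linear equations in $y_0,\ldots,y_n$:
\begin{align}
y_i&=q(i)+\sum_{u\in U}\eps^{e_u}L_u(i)\,y_u &&\text{for }i\notin U,\label{eq:one}\\
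y_i&=1 &&\text{for the least $i$ of each component inside }U,\label{eq:two}\\
y_i&=\sum_{j\in N_b(i)}\eps^{1+e_j-e_i}\,y_j &&\text{for }(b,i)\in S.\label{eq:three}
\end{align}
By (iii), Equations~\eqref{eq:one} and~\eqref{eq:two} together contribute one equation for each of the $n+1-|S|$ components of $A$. So the system is square.

As $\eps\to0$ the coefficients converge. In the limit, \eqref{eq:three} says that $y$ is constant on every component, by~\eqref{eq:exponent}. The limits of~\eqref{eq:one} and~\eqref{eq:two} prescribe one positive value in each component. Hence the limit system has a unique solution, and this solution is positive. For small $\eps$ the system therefore has a solution $y$ that tends to a positive vector as $\eps\to0$.

Now let
\[
p:=q+\sum_{u\in U}\eps^{e_u}y_uL_u .
\]
Then $p(i)=\eps^{e_i}y_i$ for all $i$. For $i\in U$ this holds by the choice of $q$ and $L_u$, and for $i\notin U$ it is~\eqref{eq:one}. Consequently,
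\[
\sigma_{b,i}(p)=\eps^{e_i}\Bigl(y_i-\sum_{j\in N_b(i)}\eps^{1+e_j-e_i}\,y_j\Bigr).
\]
For $(b,i)\in S$ this is zero by~\eqref{eq:three}. For $(b,i)\notin S$ all exponents in the sum are positive, so the expression in parentheses has a positive limit.
\end{proof}

\begin{theorem}
\label{thm:low}
Let $\eps>0$ be sufficiently small. Then $P_n(\eps)$ is combinatorially equivalent to $Q$. For $2\le d\le n$, its projection $P_d(\eps)$ to the first $d$ coordinates is a $d$-polytope that is $(\lfloor d/2\rfloor-1)$-equivalent to $Q$. There is also a simplicial $d$-polytope with this skeleton.
\end{theorem}

\begin{proof}
Choose $\eps$ so small that Lemma~\ref{lem:faces} applies to all of the finitely many choices of $d$ and $S$. Its case $|S|=1$ shows that the points $v_{b,i}$ are distinct vertices of $P_d(\eps)$. Every admissible set with at most $m$ elements is the vertex set of a face. So are all its subsets, and thus the face is a simplex.

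Conversely, let $F$ be a face of dimension at most $m-1$, and choose $\dim F+1$ affinely independent vertices of $F$. They form an admissible set by Lemma~\ref{lem:nonfaces}. Hence they are the vertex set of a face, and this face must be $F$. Therefore $P_d(\eps)$ is $(m-1)$-equivalent to $Q$.

Every facet of $P_n(\eps)$ has at least $n$ vertices and an admissible vertex set. Admissible sets have at most $n$ elements. So $P_n(\eps)$ is simplicial and its boundary complex is a subcomplex of that of $Q$. The two complexes are then equal.

Finally, move the vertices of $P_d(\eps)$ slightly into general position. Faces that are simplices remain faces. By Lemma~\ref{lem:nonfaces} the barycenter of each block is an interior point, and it remains one. So the first two paragraphs of the proof apply to the resulting simplicial polytope.
\end{proof}

For $Q=\cross n$ this answers the question of Joswig and Ziegler.

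\begin{cor}
\label{cor:JZ}
For all $n\ge d\ge4$ there is a simplicial $d$-polytope with the $(\lfloor d/2\rfloor-1)$-skeleton of $\cross n$. In particular, for every $n\ge4$ the graph $K_{2n}$ minus a perfect matching is the graph of a simplicial $4$-polytope.
\end{cor}

\section{Realizations with few vertices}
\label{sec:few}

We turn to dimensions above $n$, and assume $1\le k<n$. All polytopes $P$ that are $k$-equivalent to $Q$ have $n+r$ vertices. An upper bound on $\dim P$ is therefore the same as a lower bound on $\gamma(P)$.

\begin{defn}
The \emph{weight} of a set $B\subseteq\{1,\ldots,r\}$ is $\sum_{b\in B}n_b$. Let $c_k(B)$ be the largest number of pairwise disjoint subsets of $B$ that each have weight at least $k+1$. We write $c_k:=c_k(\{1,\ldots,r\})$.
\end{defn}

For the crosspolytope, $c_k=\lfloor n/(k+1)\rfloor$.

\subsection{An upper bound on the dimension}

Let $P$ be $k$-equivalent to $Q$. For a face $F$ of $P$, possibly $P$ itself, put
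\[
B(F):=\{b:M_b\subseteq V(F)\}.
\]
If a facet of $F$ omits $w$ vertices, then passing to this facet lowers $\gamma$ by $w-1$ and destroys at most $w$ blocks. The next lemma restricts the steps that destroy exactly $w$ blocks.

\begin{lemma}
\label{lem:step}
Let $F$ be a face of $P$ with $\dim F\ge1$, and let $F'$ be a facet of $F$. Put $W:=V(F)\setminus V(F')$ and $L:=B(F)\setminus B(F')$. Then $|L|\le|W|$. If $|L|=|W|$, then $L$ has weight at least $k+1$.
\end{lemma}

\begin{proof}
The blocks $M_b$ with $b\in L$ are disjoint and meet $W$, so $|L|\le|W|$. Assume equality. Then each of these blocks contains exactly one vertex of $W$, and together they cover $W$.

The set $\bigcup_{b\in L}(M_b\setminus W)$ is admissible and lies in $F'$. Its cardinality is the weight $s$ of $L$. Suppose that $s\le k$. Then this set is the vertex set of an $(s-1)$-face $G$ of $F'$.

The facet $F'/G$ of the quotient polytope $F/G$ omits a vertex. In other words, $F$ has an $s$-face $G'$ that contains $G$ and is not contained in $F'$. This face contains a vertex of $W$, and hence a whole block. That is impossible for a face of dimension at most $k$.
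\end{proof}

\begin{theorem}
\label{thm:upper}
If $P$ is $k$-equivalent to $Q$, then $\dim P\le n-1+c_k$.
\end{theorem}

\begin{proof}
We show by induction on the dimension that every nonempty face $F$ satisfies
\begin{equation}
\label{eq:gamma}
\gamma(F)+c_k(B(F))\ \ge\ |B(F)| .
\end{equation}
For a vertex both sides are zero. Otherwise take $F'$, $W$ and $L$ as in Lemma~\ref{lem:step}. We have
\[
\gamma(F)=\gamma(F')+|W|-1,\qquad |B(F)|=|B(F')|+|L| .
\]
If $|L|\le|W|-1$, then~\eqref{eq:gamma} follows from $c_k(B(F))\ge c_k(B(F'))$. If $|L|=|W|$, then $L$ has weight at least $k+1$ and is disjoint from $B(F')$. Thus $c_k(B(F))\ge c_k(B(F'))+1$, and~\eqref{eq:gamma} follows again.

For $F=P$, Inequality~\eqref{eq:gamma} reads $n+r-\dim P-1+c_k\ge r$.
\end{proof}

\subsection{Joins and the complete list of dimensions}

For crosspolytopes, the following construction is due to Espenschied~\cite{Espenschied} and Bayer~\cite[Section 3]{Bayer}.

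\begin{lemma}
\label{lem:joins}
If $n\le d\le n-1+c_k$, then $d\in D_k(Q)$.
\end{lemma}

\begin{proof}
Put $c:=d-n+1$. Since $1\le c\le c_k$, we can partition $\{1,\ldots,r\}$ into sets $B_1,\ldots,B_c$ of weight at least $k+1$. Let
\[
Q_t:=\bigoplus_{b\in B_t}\Delta_{n_b},\qquad P:=Q_1*\cdots*Q_c .
\]
Then $\dim P=n+c-1=d$. Every $Q_t$ has dimension greater than $k$. So the faces of $P$ of dimension at most $k$ are joins of proper faces of the $Q_t$. They are exactly the simplices on admissible sets with at most $k+1$ elements.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $k\ge1$, and let $Q$ be a sum of simplices of dimension $n\ge2k+2$. Then
\[
D_k(Q)=\{2k+2,\ 2k+3,\ \ldots,\ n-1+c_k\}.
\]
\end{theorem}

\begin{proof}
For $2k+2\le d\le n$ we have $k\le\lfloor d/2\rfloor-1$, so $d\in D_k(Q)$ by Theorem~\ref{thm:low}. Lemma~\ref{lem:joins} provides the remaining values. Smaller dimensions are excluded by Gr\"unbaum's theorem, and larger ones by Theorem~\ref{thm:upper}.
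\end{proof}

The case of the crosspolytope contains the negative answer to Bayer's question.

\begin{cor}
\label{cor:range}
Let $k\ge1$ and $n\ge2k+2$. A $d$-polytope with the $k$-skeleton of $\cross n$ exists if and only if
\[
2k+2\ \le\ d\ \le\ \left\lfloor\frac{(k+2)\,n}{k+1}\right\rfloor-1 .
\]
\end{cor}

\begin{example*}
The $8$-polytope $\Delta_2*\cross2*\cross2$ appears in~\cite{WW} as a polytope that is not $4$-linked. It has the graph of $\Delta_2\oplus\cross4$, for which $n=6$ and $c_1=3$. This graph is therefore realized exactly in dimensions $4$ to $8$.
\end{example*}

\subsection{Analysis of polytopes attaining the upper bound}

\begin{theorem}
\label{thm:unique}
Let $n=(k+1)c$ with $k,c\ge1$. Let $P$ be a polytope of dimension $(k+2)c-1$ that is $k$-equivalent to $\cross n$. Then $P$ is combinatorially equivalent to
\[
\underbrace{\cross{k+1}*\cdots*\cross{k+1}}_{c\text{ times}}.
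\]
\end{theorem}

\begin{proof}
The blocks are now pairs, and we call the two vertices of a block \emph{partners}. For a nonempty face $F$ let
\[
\delta(F):=(k+1)\gamma(F)-k|B(F)| .
\]
In the notation of Lemma~\ref{lem:step},
\[
\delta(F)-\delta(F')=(k+1)(|W|-1)-k|L| .
\]
If $|L|<|W|$, this is at least $|W|-1$. If $|L|=|W|$, it equals $|W|-k-1$, which is nonnegative by that lemma. So $\delta$ is monotone under inclusion. It vanishes on vertices, and also on $P$, since $\gamma(P)=kc$. Hence $\delta$ vanishes on all nonempty faces, and for every choice of $F$ and $F'$ we have
\begin{equation}
\label{eq:cases}
|W|=1\text{ and }|L|=0,\qquad\text{or}\qquad |W|=|L|=k+1 .
\end{equation}

Suppose that a face $F$ with $\dim F\ge1$ contains a vertex $v$ but not its partner. A facet of $F$ that omits $v$ has $|L|<|W|$. By~\eqref{eq:cases}, $F$ is then a pyramid with apex $v$.

We now show by induction on the dimension that every nonempty face $F$ whose vertex set is a union of blocks is a join of copies of $\cross{k+1}$. Take a facet $F'$ of $F$. Here $L\ne\emptyset$, so $|W|=|L|=k+1$. Let $W^*$ be the set of partners of the vertices in $W$. It is the vertex set of a $k$-face $G$ of $F'$.

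By the observation on pyramids, the vertices of $W^*$ can be removed from $F'$ one at a time as apices. This leaves a face $F_0$, possibly empty, with
\[
V(F_0)=V(F)\setminus(W\cup W^*),\qquad \dim F_0=\dim F-k-2 .
\]

As in the proof of Lemma~\ref{lem:step}, $F$ has a $(k+1)$-face $G'$ that contains $G$ and is not contained in $F'$. Then $G'\cap F'=G$, so $V(G')\subseteq W\cup W^*$. The facets of $G'$ are $k$-faces of $P$, hence simplices on admissible sets. The boundary complex of $G'$ is thus a subcomplex of that of the crosspolytope $\cross{k+1}$ on $W\cup W^*$, and the two coincide.

So $F$ is the convex hull of $F_0$ and $G'$, and $\dim F=\dim F_0+\dim G'+1$. This means that $F=F_0*G'$. If $F_0$ is not empty, the induction hypothesis applies to it.
\end{proof}

Without the divisibility assumption, uniqueness can fail. For $k=2$ and $n=8$, both $\cross3*\cross5$ and $\cross4*\cross4$ have the maximal dimension $9$. They have $40$ and $32$ facets, respectively.

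\section{Conclusions and open problems}

Table~\ref{tab:range} lists the first values given by Corollary~\ref{cor:range} and Gr\"unbaum's theorem. The entry for $k=1$ and $n=4$ agrees with the one found by Pfeifle, Pilaud and Santos~\cite{PPS}.

\begin{table}[ht]
\centering
\begin{tabular}{r|ccccccccc}
$n$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\
\hline
$k=1$ & 4--5 & 4--6 & 4--8 & 4--9 & 4--11 & 4--12 & 4--14 & 4--15 & 4--17\\
$k=2$ & 4 & 5 & 6--7 & 6--8 & 6--9 & 6--11 & 6--12 & 6--13 & 6--15\\
$k=3$ & 4 & 5 & 6 & 7 & 8--9 & 8--10 & 8--11 & 8--12 & 8--14
\end{tabular}
\caption{The sets $D_k(\cross n)$.}
\label{tab:range}
\end{table}

The simplicial case is settled as well. The graph of $\cross n$ has no clique on $n+1$ vertices, so for $n\ge2k+2$ a simplicial realization of its $k$-skeleton exists exactly in dimensions $2k+2,\ldots,n$. By the Dehn--Sommerville equations, the polytopes of Corollary~\ref{cor:JZ} have the same face numbers as the spheres of Novik and Zheng.

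The graph of $\cross n$ is complete multipartite with parts of size two. Sporadic polytopal graphs with a part of size three are listed in~\cite[Section 3]{Bayer}. Our construction does not produce such graphs, because it requires the missing faces to be disjoint.

\begin{prob}
Fix $s\ge3$. Is the complete multipartite graph with $r$ parts of size $s$ the graph of a $4$-polytope for all large $r$?
\end{prob}

The proof of Theorem~\ref{thm:unique} uses that $\delta$ vanishes on $P$. In general, a realization of maximal dimension has $\delta(P)$ equal to the remainder of $n$ modulo $k+1$, and further kinds of facets become possible.

\begin{prob}
Classify the polytopes of maximal dimension that are $k$-equivalent to $\cross n$ when $k+1$ does not divide $n$.
\end{prob}

\end{document}
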